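\documentclass[3p]{elsarticle}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\newproof{notation}{\textit{Notation}}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Coalg}{\mathbf{Coalg}\,}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fan}{\mathrm{Fan}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\Cp}{\mathrm{Cp}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Recognising set functors from their categories of coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which endofunctors $F$ on the category of sets have a category of
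coalgebras that is a topos, and which have one that is locally finitely
presentable. The category is cartesian closed only if $F$ preserves pullbacks
and has cofree coalgebras, and it is locally finitely presentable only if $F$
is polynomial. These are the converses of the topos theorem of
P.\,T.\,Johnstone, J.\,Power, T.\,Tsujishita, H.\,Watanabe and
J.\,Worrell~\cite{JPTWW} and of the presentability theorem of J.\,Ad\'amek and
H.-E.\,Porst~\cite{AP}. Regularity, exactness and adhesivity are characterised
as well. Moreover, every equivalence between categories of coalgebras of set
functors respects underlying sets, and a functor preserving inverse images is
determined up to isomorphism by its category of coalgebras.
\end{abstract}

\maketitle

\section{Introduction}

In universal coalgebra, as set out by J.\,Rutten~\cite{Rutten}, a type of
state-based system is an endofunctor $F$ on the category $\Set$ of sets. A
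system of this type, or $F$-coalgebra, is a set $A$ of states with a function
$\alpha:A\to FA$. The functions that commute with the structure are the
homomorphisms of a category $\Coalg F$. For instance, deterministic automata
are coalgebras for polynomial functors, that is, for functors of the form
\begin{equation}\label{Polynomial}
\textstyle FX\ \cong\ \sum_{c\in C}X^{I_c}\qquad(X\in\Set)
\end{equation}
where $(I_c)_{c\in C}$ is any family of sets. Kripke frames, multigraphs and
Markov chains are coalgebras for the powerset, multiset and distribution
functors.

P.\,T.\,Johnstone, J.\,Power, T.\,Tsujishita, H.\,Watanabe and J.\,Worrell
studied the structure of $\Coalg F$ in~\cite{JPTWW}. Their point of departure,
a consequence of the classical theory of comonads on toposes, is that
$\Coalg F$ is a topos if $F$ preserves pullbacks and has cofree coalgebras.
Most functors of interest preserve only weak pullbacks. For these they showed
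that much of the structure of a topos survives, the main exception being the
effectiveness of equivalence relations. Preservation of pullbacks is also the
hypothesis of a recent exactness theorem of J.-P.\,Mavoungou~\cite{Mavoungou}.
In another direction, J.\,Ad\'amek and H.-E.\,Porst~\cite{AP} proved that
$\Coalg F$ is locally finitely presentable for polynomial $F$, and that this
fails for the finite powerset functor. For polynomial $F$ it is even a presheaf
category, by results of J.\,Worrell~\cite{Worrell} and of H.-E.\,Porst and
C.\,Dzierzon~\cite{PD}.

This leaves the problem of determining all the functors for which $\Coalg F$
is a topos, or is locally finitely presentable. To our knowledge it has not
been solved. H.\,P.\,Gumm and T.\,Schr\"oder~\cite{GS} characterised weak
preservation properties of $F$ by properties of subcoalgebras, congruences and
bisimulations. Such properties refer to the underlying sets, and so does the
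property of being concretely equivalent to a presheaf category
(cf.~\cite{AP}). The closest result about the abstract category is due to
H.\,P.\,Gumm, J.\,Hughes and T.\,Schr\"oder~\cite{GHS}: if $\Coalg F$ has
finite products, then it is distributive iff $F$ preserves inverse images.

The difficulty is that an abstract property of a category need not say anything
about a given forgetful functor. Indeed, A.\,D.\,Fairbanks, K.\,Carlson and
D.\,I.\,Spivak~\cite[Counterexample~E.3]{FCS} showed that whether a
\emph{comonad} on $\Set$ is polynomial, or preserves pullbacks or weak
pullbacks, cannot be told from its category of coalgebras. For the Artin
glueing of a functor, on the other hand, A.\,Carboni and
P.\,T.\,Johnstone~\cite{CJ} did match categorical properties with preservation
properties.

We solve the problem for all endofunctors on $\Set$
(Theorem~\ref{Main}). The category $\Coalg F$ is exact, or adhesive, or has
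filtered colimits commuting with pullbacks, precisely when $F$ preserves
pullbacks. It is cartesian closed precisely when, in addition, cofree
coalgebras exist. It is locally finitely presentable precisely when $F$ is
polynomial. The last statement has no counterpart for Artin glueing, since the
glueing of any finitary set functor is locally finitely presentable. We prove
it by finding generic elements of $F$, in a strict form of the sense of
A.\,Joyal~\cite{Joyal}, far from the root of a finitely presentable coalgebra.
Analytic functors are also recognisable from their coalgebras.

We further show that the forgetful functor can be recovered from the abstract
category $\Coalg F$ (Theorem~\ref{Concrete}), so that the phenomenon found for
comonads does not occur for endofunctors. If $F$ preserves inverse images, then
$F$ itself can be recovered (Theorem~\ref{Rigid}). This last hypothesis cannot
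be dropped (Remark~\ref{EvenOdd}).

\section{Set functors and their elements}

By a \emph{set functor} we mean an endofunctor on $\Set$. We assume the axiom
of choice, so set functors preserve surjections. The value of a set functor at
the empty set has no bearing on its coalgebras. By a theorem of
V.\,Trnkov\'a~\cite{Trnkova} (see also~\cite{AMM}), every set functor agrees,
on non-empty sets and the functions between them, with an essentially unique
one that preserves pullbacks of pairs of injections. \emph{All set functors are
taken to be normalised in this way}, also in the statements made above. They
therefore preserve injections. For $S\subseteq X$ we regard $FS$ as a subset of
$FX$, and we have
\begin{equation}\label{Intersection}
F(S\cap T)\ =\ FS\cap FT\qquad(S,T\subseteq X).
\end{equation}

\begin{notation}
For $f:X\to Y$ and $u\in FX$ we write $f_*u$ for $(Ff)(u)$. For $c\in F1$ and
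$x\in X$, we write $c_x\in FX$ for the image of $c$ under the map $1\to X$ with
value $x$.
\end{notation}

Following E.\,G.\,Manes~\cite{Manes}, we call $F$ \emph{taut} if it preserves
inverse images; that is, if $f_*u\in FS$ implies $u\in F(f^{-1}S)$. A cone over
a (wide) cospan of sets is a \emph{(wide) quasi-pullback}, or weak (wide)
pullback, if its comparison map to the limit is surjective. A set functor
preserves (wide) quasi-pullbacks iff it sends (wide) pullbacks to (wide)
quasi-pullbacks. Such a functor is taut.

\begin{definition}
An \emph{element} of $F$ is a pair $(X,u)$ with $u\in FX$. A \emph{morphism}
$(X,u)\to(Y,v)$ is a function $f:X\to Y$ with $f_*u=v$. The \emph{shape} of an
element is its image in $F1$. A shape is \emph{constant} if it belongs to
$F\emptyset\subseteq F1$.
\end{definition}
The elements of shape $c$ form a subfunctor $F_c$, and $F=\sum_{c\in F1}F_c$.
If $c$ is not constant then $F_c\emptyset=\emptyset$.

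\begin{lemma}\label{ConstantShape}
If $F$ is taut and $c$ is a constant shape, then $F_cX$ is a singleton for
every set $X$.
\end{lemma}
\begin{proof}
Tautness, applied to $X\to1$ and $\emptyset\subseteq1$, puts every element of
$F_cX$ in $F\emptyset$. Exactly one member of $F\emptyset$ has shape $c$. \qed
\end{proof}

\begin{definition}
A \emph{coupling} of elements $(X,u)$ and $(Y,v)$ is a member $t$ of
$F(X\times Y)$ with $(\pi_1)_*t=u$ and $(\pi_2)_*t=v$. The set of couplings is
denoted $\Cp(u,v)$.
\end{definition}

The next two lemmas are standard reductions (cf.~\cite{GS,Trnkova}).

\begin{lemma}\label{Couplings}
If any two elements of the same shape have exactly one coupling, then $F$
preserves pullbacks.
\end{lemma}
\begin{proof}
Let $P\subseteq W=X\times Y$ be the pullback of $f:X\to Z\leftarrow Y:g$, and
let $f_*u=g_*v=w$. Then $u$ and $v$ have the same shape, and it suffices to
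show that their unique coupling $t$ lies in $FP$. The injections
$\pair{\id,f\pi_1},\pair{\id,g\pi_2}:W\to W\times Z$ both send $t$ to a
coupling of $t$ and $w$, and so they agree on $t$. Their pullback is $P$, with
both projections the inclusion, and $F$ preserves it. Hence $t\in FP$. \qed
\end{proof}

\begin{lemma}\label{Witness}
If $F$ is not taut, then there are a set $X$, a non-empty proper subset $S$
with characteristic function $\chi:X\to\{0,1\}$, and $w\in FX\setminus FS$ such
that $\chi_*w=c_1$, where $c$ is the shape of $w$.
\end{lemma}
\begin{proof}
Take $f:X\to Z$, $Z_0\subseteq Z$ and $w\in FX$ with $f_*w\in FZ_0$ and
$w\notin FS$ for $S=f^{-1}Z_0$. Then $S\neq X$. Composing $f$ with the
characteristic function of $Z_0$ gives $\chi_*w\in F\{1\}$, that is,
$\chi_*w=c_1$. By~(\ref{Intersection}), these properties persist when a new
point is adjoined to both $S$ and $X$. \qed
\end{proof}

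\section{Test coalgebras}

We denote a coalgebra and its carrier by the same letter, and every structure
map by $\alpha$. The following facts are basic (see~\cite{GS,Rutten}). The
forgetful functor $U:\Coalg F\to\Set$ creates colimits and reflects
isomorphisms; in particular, the epimorphisms are the surjective homomorphisms.
A subset $S$ of a coalgebra is a \emph{subcoalgebra} if
$\alpha(S)\subseteq FS$. Images of homomorphisms are subcoalgebras, and so are
unions and finite intersections of subcoalgebras. The equaliser of two
homomorphisms is the largest subcoalgebra on which they agree, and every
subcoalgebra is the equaliser of its cokernel pair. Thus the regular
monomorphisms are the injective homomorphisms. The pullback of a subcoalgebra
$S$ along a homomorphism $f$ is the largest subcoalgebra contained in
$f^{-1}S$. For taut $F$ it is $f^{-1}S$ itself.

\medskip
We shall use four constructions.

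For $c\in F1$, the \emph{discrete coalgebra} $\Delta_cX$ is the set $X$ with
$\alpha(x)=c_x$. Every function $X\to Y$ is a homomorphism
$\Delta_cX\to\Delta_cY$. A coalgebra has \emph{shape} $c$ if it admits a
homomorphism to $\Delta_c1$. As this homomorphism is unique, a pullback over
$\Delta_c1$ is a product. So if $\Coalg F$ has pullbacks, any two coalgebras of
shape $c$ have a product.

For a coalgebra $A$ and $u\in FA$, the \emph{extension} $A[u]$ is the coalgebra
$A+\{*\}$ that has $A$ as a subcoalgebra and has $\alpha(*)=u$.

The \emph{fan} of an element $(X,u)$ of shape $c$ is
$\Fan(X,u)=(\Delta_cX)[u]$. It has shape $c$. A morphism $f:(X,u)\to(Y,v)$
gives a homomorphism $\Fan(f)=f+\id$ and a pushout
\begin{equation}\label{FanPushout}
\vcenter{\xymatrix{
\Delta_cX\ar[d]_-f\ar[r]^-{\subseteq} & \Fan(X,u)\ar[d]^-{\Fan(f)}\\
\Delta_cY\ar[r]_-{\subseteq} & \Fan(Y,v)
}}
\end{equation}
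If $f$ is surjective then $\Fan(f)$ is a pushout of a split epimorphism, and
hence a regular epimorphism.

Finally, let $e=(X_k,u_k)_{k\geq1}$ be a sequence of elements of shape $c$, and
let $X_0$ be a singleton. The \emph{tower} of $e$ is the coalgebra of shape $c$
given by
$$\textstyle
\Tow(e)\ =\ \sum_{k\geq0}X_k\,,\qquad
\alpha(x)\ =\ u_{k+1}\in FX_{k+1}\quad(x\in X_k).
$$
We call $X_k$ its $k$-th \emph{level}, and the point of $X_0$ its \emph{root}.
A sequence of morphisms of elements induces a homomorphism of towers. Let
$e^{(n)}$ result from $e$ by replacing the first $n$ terms by $(1,c)$, and let
$N_c$ be the tower of the constant sequence $(1,c)$. Collapsing one level at a
time gives a chain
\begin{equation}\label{Chain}
\Tow(e)=\Tow(e^{(0)})\to\Tow(e^{(1)})\to\Tow(e^{(2)})\to\cdots
\qquad\mbox{with colimit } N_c,
\end{equation}
as one sees on carriers.

\medskip
A failure of tautness shows up in $\Coalg F$ in two ways.

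\begin{lemma}\label{NotTaut}
Suppose that $F$ is not taut.
\begin{enumerate}[(i)]
\item\label{NotTautSum}
For some $c\in F1$ there is a regular epimorphism $h:A\to D_0+D_1$ between
coalgebras of shape $c$ such that no subcoalgebra of $A$ has image $D_1$. In
particular, $h^{-1}D_1$ is not a subcoalgebra.
\item\label{NotTautChain}
There are a homomorphism $g:C\to E$, a chain of subcoalgebras
$E_0\subseteq E_1\subseteq\cdots$ with union $E$, and a state of $C$ that lies
in no subcoalgebra contained in any of the sets $g^{-1}E_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $X$, $S$, $\chi$, $w$ and $c$ from Lemma~\ref{Witness}.

(\ref{NotTautSum}) Let $h=\Fan(\chi):\Fan(X,w)\to\Fan(\{0,1\},c_1)$. Its
codomain is the coproduct of the subcoalgebras $D_0=\{0\}$ and $D_1=\{1,*\}$. A
subcoalgebra with image $D_1$ would contain $*$ and be contained in $S+\{*\}$.
This would give $w\in FX\cap F(S+\{*\})=FS$.

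(\ref{NotTautChain}) Let $Y=X\setminus S$ and $C=S+(Y\times\Nat)$. Let
$j_k:X\to C$ be the injection that is the identity on $S$ and sends $y\in Y$ to
$(y,k)$. Put $\alpha(s)=c_s$ for $s\in S$ and $\alpha(y,k)=(j_{k+1})_*w$. Let
$E=\Nat+\{\infty\}$, with $\alpha$ constantly $c_\infty$, and let
$E_n=\{0,\ldots,n,\infty\}$. Define $g(s)=\infty$ and $g(y,k)=k$. The function
$gj_{k+1}$ factors through $\chi$ by a map sending $1$ to $\infty$, so it sends
$w$ to $c_\infty$. Hence $g$ is a homomorphism.

Suppose that a subcoalgebra $C'\subseteq g^{-1}E_n$ contains a state $(y,k)$,
and take $k$ maximal. Then $C'\cap j_{k+1}X\subseteq S$, while
$(j_{k+1})_*w\in F(C'\cap j_{k+1}X)$ by~(\ref{Intersection}). So $w\in FS$,
which is false. Thus any state in $Y\times\Nat$ is as required. \qed
\end{proof}

For taut functors, we can describe enough of the products of fans and of towers
to read off couplings.

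\begin{lemma}\label{Pairing}
Let $F$ be taut. If $f:C\to\Delta_cX$ and $g:C\to\Delta_cY$ are homomorphisms,
then so is $\pair{f,g}:C\to\Delta_c(X\times Y)$.
\end{lemma}
\begin{proof}
Let $f(z)=x$ and $g(z)=y$. By tautness and~(\ref{Intersection}), $\alpha(z)$
lies in $F(f^{-1}\{x\}\cap g^{-1}\{y\})$. So $\pair{f,g}_*\alpha(z)$ lies in
$F\{(x,y)\}$. It has shape $c$, and therefore equals $c_{(x,y)}$. \qed
\end{proof}

\begin{lemma}\label{FanProduct}
Let $F$ be taut, and let $(X,u)$ and $(Y,v)$ have shape $c$. If $\Fan(X,u)$ and
$\Fan(Y,v)$ have a product $P$, with projections $p$ and $q$, then the set
$\{z\in P\mid p(z)=*,\ q(z)=*\}$ is in bijection with $\Cp(u,v)$.
\end{lemma}
\begin{proof}
The subcoalgebra $P_0=p^{-1}X\cap q^{-1}Y$ is a product of $\Delta_cX$ and
$\Delta_cY$. By Lemma~\ref{Pairing} we may identify it with
$\Delta_c(X\times Y)$. If $z$ lies over $(*,*)$, then $\alpha(z)\in FP_0$ by
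tautness and~(\ref{Intersection}), and $\alpha(z)$ is a coupling of $u$
and~$v$. For a given coupling $t$, the states $z$ over $(*,*)$ with
$\alpha(z)=t$ correspond to the homomorphisms $\Fan(X\times Y,t)\to P$ with
components $\Fan(\pi_1)$ and $\Fan(\pi_2)$. There is exactly one of these. \qed
\end{proof}

\begin{lemma}\label{Levels}
Let $F$ be taut and let $c$ be a non-constant shape. Let $p$ and $q$ be
homomorphisms, possibly equal, from a coalgebra $C$ to towers of shape $c$, and
let $C_k$ be the set of states that both send to level $k$. Then
$\alpha(C_k)\subseteq FC_{k+1}$. If $C_0$ is non-empty, then so is every $C_k$.
\end{lemma}
\begin{proof}
The inclusion holds by tautness and~(\ref{Intersection}). The second claim
follows by induction, since $C$ has shape $c$ and $F_c\emptyset=\emptyset$.
\qed
\end{proof}

\section{Couplings and exactness}

We call $\Coalg F$ \emph{regular} if it has pullbacks and its regular
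epimorphisms are stable under pullback. We call it \emph{exact} if, moreover,
every equivalence relation is a kernel pair. Here an equivalence relation on
$A$ is a jointly monic pair $R\rightrightarrows A$ that induces an equivalence
relation on each set of morphisms $C\to A$. A terminal object is not required.

Fans behave much like objects of the Artin glueing of $F$, and the arguments
with fans in this section are in the spirit of~\cite{CJ}.

\begin{lemma}\label{FanCover}
Let $F$ be taut and let $f_i:(X_i,u_i)\to(Z,w)$ be a non-empty family of
morphisms. Suppose that there are homomorphisms $p_i:P\to\Fan(X_i,u_i)$ such
that the composites $\Fan(f_i)\,p_i$ are all equal to one surjection $r$. Then
the family $(u_i)$ is the image of a member of $FW$, where $W$ is the wide
pullback of the functions $f_i$.
\end{lemma}
\begin{proof}
Take $z\in P$ with $r(z)=*$. Then $p_i(z)=*$, and so $(p_i)_*\alpha(z)=u_i$,
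for all $i$. By tautness $\alpha(z)\in F(r^{-1}Z)$. Its image under
$\pair{p_i}_i:r^{-1}Z\to W$ is as required. \qed
\end{proof}

\begin{proposition}\label{Regular}
Suppose that $\Coalg F$ has pullbacks. Then it is regular iff $F$ preserves
quasi-pullbacks. In that case all its epimorphisms are regular.
\end{proposition}
\begin{proof}
($\Leftarrow$) This direction is known~\cite{JPTWW,Rutten}. The pullback in
$\Set$ of two homomorphisms carries a structure for which both projections are
homomorphisms. Hence every surjective homomorphism is a coequaliser, and the
pullback in $\Coalg F$ maps onto the pullback in $\Set$. The latter implies
that surjections are stable.

($\Rightarrow$) The functor is taut, as otherwise the pullback of the regular
epimorphism $h$ of Lemma~\ref{NotTaut}(\ref{NotTautSum}) along the inclusion of
$D_1$ would not be surjective. Consider morphisms
$f:(X,u)\to(Z,w)\leftarrow(Y,v):g$. We have $w\in F(gY)$, so by tautness we may
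replace $Z$ by $gY$ and $X$ by $f^{-1}(gY)$. Then $\Fan(g)$ is a regular
epimorphism, and so is its pullback along $\Fan(f)$. Replacing next $Z$ by $fX$
and $Y$ by $g^{-1}(fX)$, we may assume that $\Fan(f)$ is surjective too.
Lemma~\ref{FanCover} now applies to the pullback of $\Fan(f)$ and $\Fan(g)$.
\qed
\end{proof}

\begin{proposition}\label{Exact}
If $\Coalg F$ is exact, then $F$ preserves pullbacks.
\end{proposition}
\begin{proof}
By Proposition~\ref{Regular}, $F$ is taut and any two elements of the same
shape have a coupling. We first show that
\begin{equation}\label{SelfCoupling}
\Cp(u,u)=\{\delta_*u\}\qquad\mbox{for every element }(X,u),
\end{equation}
where $\delta:X\to X\times X$ is the diagonal.

Let $A=\Fan(X,u)$ and $R=\Fan(X\times X,\delta_*u)$. The pair
$\Fan(\pi_1),\Fan(\pi_2):R\rightrightarrows A$ is jointly injective. A pair of
homomorphisms $f,g:C\to A$ can factor through it only if $f^{-1}X$ and
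$g^{-1}X$ are the same subcoalgebra $C_0$. The only candidate is then the
function $k$ that is $\pair{f,g}$ on $C_0$ and $*$ elsewhere. It is a
homomorphism on $C_0$ by Lemma~\ref{Pairing}. For $z\notin C_0$ we have
$\alpha(z)\in FC_0$ and $k_*\alpha(z)\in\Cp(u,u)$. This coupling is $\delta_*u$
iff it lies in $F(\delta X)$. By tautness, therefore, $(f,g)$ factors through
$R$ iff
$$
f^{-1}X=g^{-1}X=C_0\quad\mbox{and}\quad
\alpha(z)\in F\{y\in C_0\mid f(y)=g(y)\}\ \mbox{ for all }z\notin C_0.
$$
This relation between $f$ and $g$ is reflexive and symmetric, and it is
transitive by~(\ref{Intersection}). So $R$ is the kernel pair of a homomorphism
$m$, which must be constant on $X$. For any $t\in\Cp(u,u)$, the homomorphism
$m$ then coequalises the two projections $\Fan(X\times X,t)\rightrightarrows A$.
These therefore factor through $R$, by the identity function. Hence
$t=\delta_*u$, which proves~(\ref{SelfCoupling}).

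Now let $t$ and $t'$ be couplings of $(X,u)$ and $(Y,v)$, and put
$W=X\times Y$. Choose a coupling $s\in F(W\times W)$ of $t$ and $t'$.
By~(\ref{SelfCoupling}), the images of $s$ in $F(X\times X)$ and $F(Y\times Y)$
lie in $F(\delta X)$ and $F(\delta Y)$. By tautness and~(\ref{Intersection}) we
get $s\in F(\delta W)$, whence $t=t'$. Lemma~\ref{Couplings} completes the
proof. \qed
\end{proof}

\begin{proposition}\label{Pushouts}
Suppose that $\Coalg F$ is cartesian closed, or that it has pullbacks and its
pushouts along regular monomorphisms are stable under pullback. Then $F$
preserves pullbacks.
\end{proposition}
\begin{proof}
Under either hypothesis, coalgebras of shape $c$ have binary products, and for
$A$ of shape $c$ the functor $A\times(-)$ preserves their pushouts along
regular monomorphisms. Under the second hypothesis this is seen by pulling back
a pushout with vertex $D$ along the projection $A\times D\to D$.

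We first show that $F$ is taut (cf.~\cite{GHS}). If it is not, take
$h:A\to D=D_0+D_1$ from Lemma~\ref{NotTaut}(\ref{NotTautSum}). The coproduct is
a pushout over the empty subcoalgebra, so $A\times D$ is the union of the
images of $A\times D_0$ and $A\times D_1$. The states of $A\times D$ over $D_1$
thus form a subcoalgebra. Intersecting it with the image of the injective
homomorphism $\pair{\id,h}:A\to A\times D$ shows that $h^{-1}D_1$ is a
subcoalgebra, a contradiction.

Let $(X,u)$ and $(Y,v)$ have shape $c$, and let $A=\Fan(X,u)$. Applying
$A\times(-)$ to the square~(\ref{FanPushout}) for $(Y,v)\to(1,c)$ gives a
pushout of sets
$$\xymatrix{
U(A\times\Delta_cY)\ar[d]\ar[r] & U\big(A\times\Fan(Y,v)\big)\ar[d]\\
U(A\times\Delta_c1)\ar[r] & U\big(A\times\Fan(1,c)\big)
}$$
All four sets lie over $UA\times U\Fan(1,c)$, and their fibres over $(*,*)$
again form a pushout. The two fibres on the left are empty, so the two on the
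right are in bijection. By Lemma~\ref{FanProduct} we obtain
$\Cp(u,v)\cong\Cp(u,c)$, which is a singleton. Now apply
Lemma~\ref{Couplings}. \qed
\end{proof}

\begin{proposition}\label{Chains}
Suppose that $\Coalg F$ has pullbacks and that its colimits of $\omega$-chains
are stable under pullback. Then $F$ preserves pullbacks.
\end{proposition}
\begin{proof}
The functor is taut, as otherwise the union in
Lemma~\ref{NotTaut}(\ref{NotTautChain}) would not be stable under pullback
along $g$. By Lemmas~\ref{ConstantShape} and~\ref{Couplings}, it remains to
show that elements $(X,u)$ and $(Y,v)$ of a non-constant shape $c$ have exactly
one coupling.

Let $A$ be the tower of the constant sequence $(X,u)$, and let $d:A\to N_c$ be
its level map. Let $B_0\to B_1\to\cdots$ be the chain~(\ref{Chain}) for the
constant sequence $(Y,v)$. By hypothesis, $A\times N_c$ is the colimit of the
coalgebras $A\times B_n$. Write $p$ and $q$ for the projections of any of these
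products, and let $o\in A\times N_c$ be the image of the root under
$\pair{\id,d}$.

\emph{Existence.} The state $o$ comes from a state of some $A\times B_n$, which
lies over the two roots. By Lemma~\ref{Levels}, $A\times B_n$ has a state $z$
over the $n$-th levels, and $\pair{p,q}_*\alpha(z)$ belongs to $F$ of the
product $X\times Y$ of the $(n+1)$-th levels. It is a coupling of $u$ and $v$.

\emph{Uniqueness.} For $t\in\Cp(u,v)$, let $T_t$ be the tower of the constant
sequence $(X\times Y,t)$. The levelwise projections give compatible
homomorphisms $m_{t,n}:T_t\to A\times B_n$. The induced homomorphism
$T_t\to A\times N_c$ factors through $\pair{\id,d}$, and so sends the root to
$o$. Given two couplings $t$ and $t'$, there is therefore an $n$ for which
$m_{t,n}$ and $m_{t',n}$ send the roots to the same state. The intersection of
their images is a subcoalgebra containing that state. By Lemma~\ref{Levels} it
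contains a state $z$ over the $n$-th levels. As $z$ is the image of a state in
level $n$ of $T_t$, we have $\pair{p,q}_*\alpha(z)=t$. For the same reason
$\pair{p,q}_*\alpha(z)=t'$. \qed
\end{proof}

\section{Generic elements and finite presentability}

\begin{definition}
An element of $F$ is \emph{versal} if it has at least one morphism to every
element of the same shape. It is \emph{strictly generic} if it has exactly one.
\end{definition}
By the Yoneda lemma, an element $(I,u)$ of shape $c$ is strictly generic iff it
represents $F_c$. Thus $F$ has an expansion~(\ref{Polynomial}) iff it has a
strictly generic element of each shape.

A homomorphism from a finitely presentable coalgebra to the colimit of a chain
factors through some stage, and any two factorisations agree at a later stage.
Applied to the chains~(\ref{Chain}), the first property will give a versal
element and the second a strictly generic one.

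\begin{proposition}\label{Presentable}
Suppose that every state of every $F$-coalgebra lies in the image of a
homomorphism from a finitely presentable object of $\Coalg F$. Then $F$ is
polynomial.
\end{proposition}
\begin{proof}
Suppose that $F$ is not taut, and take $g:C\to E$ from
Lemma~\ref{NotTaut}(\ref{NotTautChain}). If $B$ is finitely presentable and
$f:B\to C$ is a homomorphism, then $gf$ factors through some $E_n$. So the
image of $f$ is a subcoalgebra contained in $g^{-1}E_n$, and it misses the
state given by the lemma. This contradicts the hypothesis. Hence $F$ is taut.

For a constant shape $c$ we have $F_cX\cong X^\emptyset$ by
Lemma~\ref{ConstantShape}. Let $c$ be non-constant. Choose a finitely
presentable $B$ and a homomorphism $d:B\to N_c$ whose image contains the root.
Let $B_k$ be the set of states over level $k$. By Lemma~\ref{Levels} we can
choose $b_k\in B_k$ for all $k\geq0$, and we obtain elements of shape $c$
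$$
\varepsilon_k\ =\ \big(B_k,\alpha(b_{k-1})\big)\qquad(k\geq1).
$$
For every sequence $e=(Y_k,v_k)_{k\geq1}$ of elements of shape $c$, the
homomorphism $d$ factors through a stage of~(\ref{Chain}), say by
$h:B\to\Tow(e^{(n)})$. As $h$ preserves levels,
\begin{equation}\label{Lift}
h \mbox{ restricts to a morphism }\varepsilon_k\to(Y_k,v_k)
\mbox{ for every }k>n.
\end{equation}

We claim that some $\varepsilon_k$ is versal. If not, choose for each $k$ an
element $(Y_k,v_k)$ of shape $c$ that receives no morphism from
$\varepsilon_k$. This sequence contradicts~(\ref{Lift}).

Let then $(I,u)$ be a versal element of shape $c$. Apply~(\ref{Lift}) to the
constant sequence $(I,u)$, and fix the resulting $n$ and $h$. For $k>n$ let
$I_k=h(B_k)\subseteq I$. Then $u\in FI_k$. The element $(I_k,u)$ is versal,
since the inclusion is a morphism from it to $(I,u)$.

We claim that some $(I_k,u)$ is strictly generic. If not, choose for each $k>n$
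two distinct morphisms
$$
f_k,\ g_k:\ (I_k,u)\to(Y_k,v_k).
$$
Put $(Y_k,v_k)=(1,c)$ for $1\leq k\leq n$, and let $e=(Y_k,v_k)_{k\geq1}$. The
image of $h$ is the tower whose terms are $(1,c)$ for $k\leq n$ and $(I_k,u)$
for $k>n$. Composing $h$ levelwise with the $f_k$ and with the $g_k$ therefore
gives homomorphisms $f,g:B\to\Tow(e)$. Both are factorisations of $d$. Since
$B$ is finitely presentable, they become equal in some $\Tow(e^{(m)})$. But the
map $\Tow(e)\to\Tow(e^{(m)})$ is the identity on each level $k>m$, and $f$
differs from $g$ on $B_k$ for each $k>n$, because $h$ maps $B_k$ onto $I_k$.
This contradiction proves the claim.

So every $F_c$ is representable, and $F=\sum_cF_c$ is polynomial. \qed
\end{proof}

\section{Reconstruction of carriers and functors}

We now show that the states of a coalgebra are determined by the abstract
category. Two forgetful functors will first be compared by a multivalued map.

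\begin{definition}
Let $V,W:\mathcal C\to\Set$ be functors. A \emph{spread} $K$ from $V$ to $W$
assigns to each object $A$ and each $a\in VA$ a non-empty subset
$K_A(a)\subseteq WA$, in such a way that
\begin{enumerate}[(i)]
\item $K_A(a)$ and $K_A(a')$ are disjoint whenever $a\neq a'$, and
\item $Wf$ maps $K_A(a)$ onto $K_B(Vf(a))$ for every $f:A\to B$.
\end{enumerate}
\end{definition}
Spreads $K$ from $V$ to $W$ and $K'$ from $W$ to $W'$ compose to the spread
$a\mapsto\bigcup_{y\in K_A(a)}K'_A(y)$.

\begin{lemma}\label{SpreadTrivial}
The only spread $L$ from $U:\Coalg F\to\Set$ to itself is $L_A(a)=\{a\}$.
\end{lemma}
\begin{proof}
Given $a\in A$, extend $A$ to $C=A+\{a',a''\}$ by
$\alpha(a')=\alpha(a'')=\alpha(a)$. Since $A+\{a'\}$ is a subcoalgebra, it
contains $L_C(a')$. The automorphism of $C$ that exchanges $a'$ with $a''$ and
fixes $A$ maps $L_C(a')$ onto the disjoint set $L_C(a'')$. So $L_C(a')$ misses
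$A$, and equals $\{a'\}$. The retraction $C\to A$ sending $a'$ and $a''$ to $a$
is a homomorphism, and gives $L_A(a)=\{a\}$. \qed
\end{proof}

\begin{lemma}\label{SpreadExists}
Let $V:\Coalg F\to\Set$ preserve colimits, reflect isomorphisms, and send
regular monomorphisms to injections. Then there is a spread from $U$ to $V$.
\end{lemma}
\begin{proof}
For a subcoalgebra $S\subseteq T$ we regard $VS$ as a subset of $VT$. If
$S'\subseteq T'$ is the pushout of $S\subseteq T$ along a homomorphism
$S\to S'$, then $V$ gives a pushout of sets, and hence a bijection
\begin{equation}\label{Excision}
VT\setminus VS\ \longrightarrow\ VT'\setminus VS'.
\end{equation}

For $a\in A$, let $r_a:A[\alpha(a)]\to A$ be the retraction sending $*$ to $a$,
and define
$$
K_A(a)\ =\ Vr_a\,\big(V(A[\alpha(a)])\setminus VA\big).
$$
This set is non-empty because $V$ reflects isomorphisms. A homomorphism
$f:A\to B$ has as pushout the map $f+\id:A[\alpha(a)]\to B[\alpha(f(a))]$,
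which commutes with the retractions. By~(\ref{Excision}), $Vf$ maps $K_A(a)$
onto $K_B(f(a))$.

For disjointness, let $A^\sharp$ be the coalgebra on the set $A\times\Nat$ with
$\alpha(a,k)=(j_{k+1})_*\alpha(a)$, where $j_k(a)=(a,k)$. The shift
$\sigma(a,k)=(a,k+1)$ is an injective endomorphism. The projection
$q:A^\sharp\to A$ is a homomorphism, and it is the coequaliser of $\sigma$ and
the identity. Let $S$ be the image of $\sigma$, and let $S_a$ be the
subcoalgebra $S\cup\{(a,0)\}$.

The pushout of $S\subseteq S_a$ along $q:S\to A$ is $A\subseteq A[\alpha(a)]$,
and the composite of $S_a\to A[\alpha(a)]$ with $r_a$ is the restriction of
$q$. So~(\ref{Excision}) gives
$$
K_A(a)\ =\ Vq\,(VS_a\setminus VS).
$$
Since $A^\sharp$ is the wide pushout of the inclusions $S\subseteq S_a$, the
sets $VS_a\setminus VS$ are pairwise disjoint subsets of
$VA^\sharp\setminus VS$. It remains to see that $Vq$ is injective on the latter
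set. Now $Vq$ is the coequaliser of the injection $s=V\sigma$ and the identity.
So $Vq(y)=Vq(y')$ means that $s^m(y)=s^n(y')$ for some $m,n\in\Nat$. If neither
$y$ nor $y'$ is in the image $VS$ of $s$, this forces $m=n$ and $y=y'$. \qed
\end{proof}

A functor between categories of coalgebras is \emph{concrete} if it commutes
strictly with the forgetful functors.

\begin{theorem}\label{Concrete}
For arbitrary set functors $F$ and $G$, every equivalence
$\Phi:\Coalg F\to\Coalg G$ is naturally isomorphic to a concrete isomorphism of
categories.
\end{theorem}
\begin{proof}
Let $V$ be $\Phi$ followed by the forgetful functor of $\Coalg G$. By
Lemma~\ref{SpreadExists} there is a spread $K$ from $U$ to $V$. The same lemma,
applied to $G$ and a quasi-inverse of $\Phi$, gives a spread $K'$ from $V$ to
$U$. By Lemma~\ref{SpreadTrivial},
$$\textstyle
\bigcup_{y\in K_A(a)}K'_A(y)\ =\ \{a\}.
$$
The sets in this union are non-empty and disjoint. Hence $K_A(a)$ has a single
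member $\eta_A(a)$, and $K'_A(\eta_A(a))=\{a\}$. The functions $\eta_A$ are
natural and injective. They are also surjective: given $y\in VA$ and
$a\in K'_A(y)$, the sets $K'_A(y)$ and $K'_A(\eta_A(a))$ meet, so that
$y=\eta_A(a)$.

Transporting structures along $\eta$, we may assume that $\Phi$ is concrete. It
then maps the $F$-structures on each set to the $G$-structures on that set.
This map is injective because $\Phi$ is full. It is surjective because $\Phi$
is essentially surjective and structures can be transported along bijections.
So $\Phi$ is an isomorphism. \qed
\end{proof}

\begin{theorem}\label{Rigid}
If $\Coalg F$ and $\Coalg G$ are equivalent, then $F(X+1)\cong G(X+1)$
naturally in $X$. If moreover $F$ is taut, then $F\cong G$.
\end{theorem}
\begin{proof}
By Theorem~\ref{Concrete} there is a concrete isomorphism $\Phi$. On one-point
coalgebras it gives a bijection $F1\cong G1$. If these sets are empty, then
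both functors are empty. Otherwise fix $c\in F1$, and let $c'\in G1$ correspond
to it. Then $\Phi(\Delta_cX)=\Delta_{c'}X$, since every map $1\to X$ is a
homomorphism.

For $w\in F(X+\{*\})$, let $E(w)$ be the coalgebra on $X+\{*\}$ that has
$\Delta_cX$ as a subcoalgebra and has $\alpha(*)=w$. Use the same notation for
$G$ and $c'$. The coalgebras $E(w)$ are precisely those on $X+\{*\}$ for which
the inclusion of $\Delta_cX$ is a homomorphism. So there is a bijection
$\varphi_X:F(X+\{*\})\to G(X+\{*\})$ with $\Phi E(w)=E(\varphi_Xw)$. It is
natural, because for $f:X\to Y$ the equation $(f+\id)_*w=w'$ says exactly that
$f+\id:E(w)\to E(w')$ is a homomorphism.

Suppose that $F$ is taut. By Lemma~\ref{NotTaut}(\ref{NotTautSum}), a functor
is taut iff inverse images of subcoalgebras under homomorphisms are
subcoalgebras. This property is invariant under $\Phi$, so $G$ is taut too. For
a taut functor we claim that $w\in FX$ iff
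\begin{equation}\label{NoLoop}
\begin{minipage}{12cm}
for every homomorphism $h:C\to E(w)$ and every $z\in C$ with $h(z)=*$, the set
$h^{-1}X\cup\{z\}$ is a subcoalgebra of $C$.
\end{minipage}
\end{equation}
If $w\in FX$, then $h^{-1}X$ is a subcoalgebra and $\alpha(z)\in F(h^{-1}X)$ by
tautness. Conversely, extend $E(w)$ by a new state $z$ with $\alpha(z)=w$, and
let $h$ be the retraction sending $z$ to $*$. Then~(\ref{NoLoop}) gives
$w\in F(X+\{z\})\cap F(X+\{*\})=FX$.

Condition~(\ref{NoLoop}) is invariant under $\Phi$. Hence $\varphi$ restricts
to a natural isomorphism $FX\cong GX$. \qed
\end{proof}

\begin{remark}\label{EvenOdd}
Tautness is needed in the second assertion. In the free $\mathbb F_2$-vector
space on $X$, let $FX$ and $GX$ consist of the vectors whose coefficients sum
to $0$ and to $1$ respectively. Replacing a structure $\alpha$ by
$x\mapsto\alpha(x)+x$ is a concrete isomorphism $\Coalg F\cong\Coalg G$. Yet
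$F\not\cong G$, since the transposition of $\{x,y\}$ acts trivially on
$F\{x,y\}=\{0,x+y\}$ and non-trivially on $G\{x,y\}=\{x,y\}$. We do not
classify the non-taut functors with a given category of coalgebras.
\end{remark}

\section{Characterisation of categories of coalgebras}

It remains to relate the following properties of a set functor $F$:
\begin{enumerate}[$(1)$]
\item\label{pPb} $F$ preserves pullbacks,
\item\label{pExact} $\Coalg F$ is exact,
\item\label{pAdh} $\Coalg F$ is adhesive, in the sense of S.\,Lack and
  P.\,Soboci\'nski~\cite{LS},
\item\label{pFilt} $\Coalg F$ has pullbacks, and filtered colimits commute with
  them,
\item\label{pCcc} $\Coalg F$ is cartesian closed,
\item\label{pCofree} $F$ has cofree coalgebras (that is, $U$ has a right
  adjoint),
\item\label{pLfp} $\Coalg F$ is locally finitely presentable,
\item\label{pPoly} $F$ is polynomial.
\end{enumerate}
An adhesive category has pullbacks, and its pushouts along monomorphisms are
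stable under them. So the first four lines of the following table have been
proved, and we turn to the last two.
\begin{center}\begin{tabular}{ll}
Proposition~\ref{Exact}: & $(\ref{pExact})\Rightarrow(\ref{pPb})$\\[1mm]
Proposition~\ref{Pushouts}: & $(\ref{pAdh})\Rightarrow(\ref{pPb})$ and
  $(\ref{pCcc})\Rightarrow(\ref{pPb})$\\[1mm]
Proposition~\ref{Chains}: & $(\ref{pFilt})\Rightarrow(\ref{pPb})$\\[1mm]
Proposition~\ref{Presentable}: & $(\ref{pLfp})\Rightarrow(\ref{pPoly})$\\[1mm]
Proposition~\ref{Inherit}: &
  $(\ref{pPb})\Rightarrow(\ref{pExact})\,\&\,(\ref{pAdh})\,\&\,(\ref{pFilt})$\\[1mm]
Proposition~\ref{Cofree}: &
  $(\ref{pPb})\,\&\,(\ref{pCcc})\Rightarrow(\ref{pCofree})$
\end{tabular}\end{center}

\begin{proposition}[cf.~\cite{JPTWW,Mavoungou}]\label{Inherit}
If $F$ preserves pullbacks, then $\Coalg F$ is exact and adhesive, and its
filtered colimits commute with pullbacks.
\end{proposition}
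\begin{proof}
The functor $U$ creates pullbacks as well as colimits, and it reflects
isomorphisms. Adhesivity and the commutation property are therefore inherited
from $\Set$. Regularity holds by Proposition~\ref{Regular}. Let $R$ be an
equivalence relation on $A$, with coequaliser $Q$. The comparison
$R\to A\times_QA$ is monic, hence injective. So $UR$ is an equivalence relation
on $UA$ with quotient $UQ$, and the comparison is bijective. \qed
\end{proof}

\begin{proposition}\label{Cofree}
If $F$ preserves pullbacks and $\Coalg F$ is cartesian closed, then $F$ has
cofree coalgebras.
\end{proposition}
\begin{proof}
For a coalgebra $A$ and a set $K$, let $A_K$ be the coalgebra $A+(A\times K)$
that has $A$ as a subcoalgebra and has $\alpha(a,k)=\alpha(a)$. Let $Z$ be the
terminal coalgebra and $\tau:A\to Z$ the unique homomorphism. Products are
pullbacks over $Z$, which $U$ preserves. Hence the evident homomorphisms
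$A_1\to A$ and $A_1\to Z_1$ exhibit $A_1$ as $A\times Z_1$.

Let $e:Z_K\to Z_1$ be induced by $K\to1$. A function $A_1\to Z_K$ over $Z_1$ is
$\tau$ on $A$, and is $a\mapsto(\tau(a),\chi(a))$ on the second copy of $A$,
for a unique $\chi:UA\to K$. Every such function is a homomorphism. Thus,
naturally in $A$,
$$
\Set(UA,K)\ \cong\
\{\,h:A\times Z_1\to Z_K\mbox{ in }\Coalg F\mid eh=\pi_2\,\}.
$$
The right-hand side is represented by the pullback of
$e^{Z_1}:(Z_K)^{Z_1}\to(Z_1)^{Z_1}$ along the transpose $Z\to(Z_1)^{Z_1}$ of
the identity. \qed
\end{proof}

A set functor is \emph{finitary} if it preserves filtered colimits. It is
\emph{analytic}~\cite{Joyal} if it is a coproduct of functors $X\mapsto X^n/H$,
with $n$ finite and $H$ a group of permutations of $n$. By a theorem of
R.\,Hasegawa~\cite{Hasegawa} (see M.\,Fiore~\cite[Theorem~6.8]{Fiore} for a
proof in greater generality), a set functor is analytic iff it is finitary and
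preserves wide quasi-pullbacks. We also recall that if $F$ preserves
$\lambda$-filtered colimits for an uncountable regular cardinal $\lambda$, then
$\Coalg F$ is locally $\lambda$-presentable~\cite{AP}. It is then complete, and
the cocontinuous functor $U$ has a right adjoint.

\begin{proposition}\label{Analytic}
A finitary set functor $F$ is analytic iff $\Coalg F$ is regular and its
epimorphisms are closed under small products.
\end{proposition}
\begin{proof}
On either assumption, Proposition~\ref{Regular} shows that $F$ is taut, that
$\Coalg F$ is regular, and that all epimorphisms are stable under pullback.

($\Rightarrow$) Let $e_i:A_i\to B_i$ be epimorphisms, and let $C=\prod_iB_i$.
Pull each $e_i$ back to an epimorphism $C_i\to C$. The wide pullback $W$ of
these in $\Set$ maps onto $C$. As $F$ preserves wide quasi-pullbacks, $W$ has a
structure for which all projections are homomorphisms. The surjection $W\to C$
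factors through $\prod_ie_i$, which is therefore surjective.

($\Leftarrow$) Let $f_i:(X_i,u_i)\to(Z,w)$ be a non-empty family of morphisms.
As $F$ is finitary, there is a minimal finite $S\subseteq Z$ with $w\in FS$.
By~(\ref{Intersection}), $S$ is contained in the image of each $f_i$. By
tautness we may replace $Z$ by $S$ and $X_i$ by $f_i^{-1}S$, so that each
$\Fan(f_i)$ is an epimorphism. The map from their wide pullback to $\Fan(Z,w)$
is a pullback of $\prod_i\Fan(f_i)$ along a diagonal, and so it is surjective.
By Lemma~\ref{FanCover}, $F$ preserves wide quasi-pullbacks. \qed
\end{proof}

Two known results supply the remaining implications. If $F$ preserves pullbacks
and has cofree coalgebras, then $\Coalg F$ is an elementary topos~\cite{JPTWW}.
If $F$ is polynomial, then $\Coalg F$ is equivalent to the category of
presheaves on a small category~\cite{PD,Worrell}. Toposes are cartesian closed,
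presheaf categories are many-sorted finitary varieties, and such varieties are
locally finitely presentable. Together with the table, this proves our main
result.

\begin{theorem}\label{Main}
Let $F$ be a set functor.
\begin{enumerate}[(i)]
\item
The following are equivalent: $F$ preserves pullbacks; $\Coalg F$ is exact;
$\Coalg F$ is adhesive; $\Coalg F$ has pullbacks and filtered colimits commute
with them.
\item
The following are equivalent: $F$ preserves pullbacks and has cofree
coalgebras; $\Coalg F$ is cartesian closed; $\Coalg F$ is an elementary topos.
\item
The following are equivalent: $F$ is polynomial; $\Coalg F$ is locally finitely
presentable; $\Coalg F$ is equivalent to a many-sorted finitary variety;
$\Coalg F$ is equivalent to a presheaf category.
\end{enumerate}
\end{theorem}

\begin{corollary}
For a finitary set functor $F$, the least regular cardinal $\lambda$ for which
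$\Coalg F$ is locally $\lambda$-presentable is $\aleph_0$ if $F$ is polynomial,
and $\aleph_1$ otherwise.
\end{corollary}

\begin{remark}
The two-element set, the multiset with two distinct members, and the uniform
distribution on two points each have more than one coupling with themselves. So
the categories of coalgebras of the finite powerset, finite multiset and finite
distribution functors have none of the properties in Theorem~\ref{Main}. The
conditions in (ii) and (iii) differ even for finitary functors. Let $FX$ be the
set of locally constant functions from the Cantor space to $X$. This functor is
a filtered colimit of finite powers, so it is finitary and preserves finite
limits. It is not polynomial, because $F1$ is a singleton and $F2$ is countably
infinite. Its coalgebras thus form a locally $\aleph_1$-presentable topos that
is not locally finitely presentable.
\end{remark}

\end{document}
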